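\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Pj}{\mathcal{P}_j}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the self-normalized Berry-Esseen bound]{A short proof of the optimal self-normalized Berry-Esseen bound under weak dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

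\begin{document}

\begin{abstract}
Take a stationary sequence of functions of independent innovations, and studentize its partial sum with the rectangular lag-window estimator of the long-run variance. Jirak proved that, given six moments and polynomially decaying physical dependence, this statistic is within $O(n^{-1/2})$ of a normal law in the Kolmogorov distance. We give a short, self-contained proof of this theorem, based on Stein's equation and the Efron-Stein inequality. It needs no Berry-Esseen theorem for ordinary sums, no concentration inequality beyond Chebyshev's, and no blocking, $m$-dependent approximation or truncation of the observations.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe $X_1,\ldots,X_n$ from a centred stationary sequence with autocovariances $\gamma(h) = \E X_0X_h$, and put $S_n = X_1 + \ldots + X_n$. Under weak dependence, $S_n/\sqrt{n}$ is asymptotically normal with the long-run variance $\sigma^2 = \sum_{h \in \Z} \gamma(h)$. In applications this variance has to be estimated, for instance by the sum $\hat{\sigma}_{nb}^2$ of the empirical autocovariances at lags $|h| \leq b$. One then asks whether the studentized sum
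\begin{align}\label{eq:T}
T_{nb} = \frac{S_n}{(n \hat{\sigma}_{nb}^2)^{1/2}}
\end{align}
retains the Berry-Esseen rate $n^{-1/2}$.

For independent observations and the sample variance, Bentkus and G\"otze \cite{BG} showed that it does. A weaker rate for exponentially mixing sequences was obtained in \cite{BGT}. Under polynomial decay of dependence, the question was answered by Jirak \cite[Theorem 2.3]{J25}, who proved that
\begin{align}\label{eq:jirak}
\sup_{x \in \R}\Big|\P\big(T_{nb} \leq x\big) - \Phi\Big(\frac{\sigma_b x}{\sigma}\Big)\Big| \leq C n^{-1/2}, \qquad \sigma_b^2 = \sum_{|h| \leq b} \gamma(h).
\end{align}
He assumes six moments, physical dependence coefficients that are summable with weight $l^{\ad}$ for some $\ad > 13/6$, and a diverging bandwidth $b \leq (n/\log^3 n)^{1/4}$. His proof linearizes the denominator and invokes the Berry-Esseen theorem of \cite{J23} for weakly dependent sums, which is itself a substantial result. The error of the linearization is controlled by blocking and a Fuk-Nagaev inequality.

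Two recent papers lower the moment assumption to three. Cai, Lu and Zhang \cite{CLZ} treat the Bartlett estimator at $b = \lfloor \sqrt{n} \rfloor$. They combine $m$-dependent approximation and truncation at dyadic scales with Stein's method and a randomized concentration inequality. Jirak and Wu \cite[Theorem 2.1]{JW} obtain \eqref{eq:jirak} with $\ad = 1$ for every diverging $b = O(\sqrt{n})$, along with nonuniform bounds. They group the linearized sum into cells and clip the products in the variance estimator, see Section 10 and the appendices there. Both arguments are long. For ordinary sums, the sharp dependence condition is found in \cite{J26}.

Our purpose is to prove the theorem of \cite{J25} at full strength in a few pages. Apart from martingale convergence and elementary inequalities, the only fact we quote is the textbook description of the solution of Stein's equation. Our assumptions are weaker than those of \cite{J25} but stronger than those of \cite{JW}, so the contribution is the proof.

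The idea is to regard $S_n/\sqrt{n} - x\hat{\sigma}_{nb}$, for fixed $x$, as a single function of the independent innovations. A bound of the type due to Shao and Zhang \cite{SZ19,SZ25} reduces its normal approximation to an $L^1$ estimate for the changes that occur when one innovation is resampled. In this estimate the nonlinear part of the square root can be discarded by H\"older's inequality. What remains is handled by resampling a second innovation. Six moments are what these two steps consume, through $\frac16 + \frac13 + \frac12 = 1$ and $\frac16 + \frac13 = \frac12$.

Section \ref{sec:main} states the result and Section \ref{sec:proofs} proves it. Two elementary computations are deferred to Sections \ref{sec:diff} and \ref{sec:var}, and the quoted facts are recorded in the appendix.

\section{Main results}\label{sec:main}

{\bf Notation:} We write $\|X\|_p = (\E|X|^p)^{1/p}$, and $\Phi$ is the standard normal distribution function. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. The relation $u \lesssim v$ means $u \leq Cv$, where $C$ depends only on the numbers $\Theta$ and $\sigma^2$ in Assumption \ref{ass:main} below.

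\medskip

The setting is that of \cite{J25}. Let $\varepsilon = (\varepsilon_j)_{j \in \Z}$ be i.i.d. with values in a measurable space, let $\mathcal{E}_k = \sigma(\varepsilon_j, \, j \leq k)$, and suppose that
\begin{align}\label{eq:structure}
X_k = g_k(\varepsilon_k, \varepsilon_{k-1}, \ldots), \quad k \in \Z,
\end{align}
with measurable real functions $g_k$. Take an independent copy $\varepsilon'$ of $\varepsilon$, and let $X_k^{(j)}$ be the value of \eqref{eq:structure} when $\varepsilon_j$ is replaced by $\varepsilon_j'$. The physical dependence coefficients of Wu \cite{Wu} and their weighted sums are
\begin{align*}
\theta_{lp} = \sup_{k \in \Z}\big\|X_k - X_k^{(k-l)}\big\|_p, \qquad \Theta_{\ad p} = \|X_0\|_p + \sum_{l = 1}^{\infty} l^{\ad}\theta_{lp}.
\end{align*}

\begin{ass}\label{ass:main}
The sequence \eqref{eq:structure} is strictly stationary and centred, and
\begin{enumerate}
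\item[{\bf (A1)}] $\Theta_{1,6} \leq \Theta$ for some finite $\Theta$,
\item[{\bf (A2)}] $\sigma^2 = \sum_{h \in \Z} \gamma(h) > 0$.
\end{enumerate}
\end{ass}

For integers $1 \leq b < n$, the estimator in \eqref{eq:T} is
\begin{align}\label{eq:estimator}
\hat{\sigma}_{nb}^2 = \frac{1}{n}\sum_{k,l = 1}^n \ind_{\{|k-l| \leq b\}}(X_k - \bar{X}_n)(X_l - \bar{X}_n), \qquad \bar{X}_n = \frac{S_n}{n}.
\end{align}
It need not be positive. On the event $\{\hat{\sigma}_{nb}^2 \leq 0\}$, the statistic $T_{nb}$ may be defined in any measurable way.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass:main}, there is a constant $C$, depending only on $\Theta$ and $\sigma^2$, such that
\begin{align}\label{eq:main}
\sup_{x \in \R}\Big|\P\big(T_{nb} \leq x\big) - \Phi\Big(\frac{\sigma_b x}{\sigma}\Big)\Big| \leq C\Big(\frac{1}{\sqrt{n}} + \frac{b^2 \log n}{n}\Big)
\end{align}
whenever $1 \leq b < n$ and $\sigma_b^2 \geq \sigma^2/2$. The last condition holds for all $b \geq 16\Theta^2/\sigma^2$.
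\end{thm}

For $\ad \geq 1$ and $p \geq 6$ we have $\Theta_{1,6} \leq \Theta_{\ad 6} \leq \Theta_{\ad p}$, so we may take $\Theta = \Theta_{\ad 6}$. Moreover, $b \leq (n/\log^3 n)^{1/4}$ implies $b^2 n^{-1}\log n \leq (n\log n)^{-1/2}$. This gives Jirak's theorem.

\begin{cor}[{\cite[Theorem 2.3]{J25}}]\label{cor:jirak}
Let the sequence \eqref{eq:structure} be strictly stationary and centred, with $\sigma^2 > 0$ and $\Theta_{\ad p} < \infty$ for some $p \geq 6$ and $\ad > 13/6$. Let $b \to \infty$ with $b \leq (n/\log^3 n)^{1/4}$. Then \eqref{eq:jirak} holds as soon as $b \geq 16\Theta_{\ad 6}^2/\sigma^2$, with a constant that depends only on $\Theta_{\ad 6}$ and $\sigma^2$.
\end{cor}

The condition $b \to \infty$ is used in \cite{J25} in the same way, namely to take $b$ large. Small bandwidths have to be excluded because $\sigma_b^2$ can be negative. For example, $X_k = \varepsilon_k - \varepsilon_{k-1} + \varepsilon_{k-2}$ with standard normal innovations has $\sigma^2 = 1$ and $\sigma_1^2 = -1$.

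\begin{rem}\label{rem:b}
If one also uses Burkholder's inequality, then $b^2$ can be replaced by $b$ in \eqref{eq:main}. The rate $n^{-1/2}$ thus persists for $b \leq \sqrt{n}/\log n$, which includes the larger bandwidths of \cite[Remark 2.2]{J25}. The few additional lines are given at the end of Section \ref{sec:diff}.
\end{rem}

\section{Proofs}\label{sec:proofs}

Throughout, we abbreviate
\begin{align*}
W = S_n/\sqrt{n}, \qquad Q = \hat{\sigma}_{nb}^2.
\end{align*}
The proofs in \cite{J25} and \cite{CLZ} fix $x$, multiply out the denominator and expand the square root. In our notation, this turns $\{T_{nb} \leq x\}$ into an event $\{W + U + R \leq \sigma_b x\}$, where $U$ is linear in $Q$ and $R$ is a quadratic remainder. They then remove $R$ from the event, by a tail bound in \cite{J25} and by a randomized concentration inequality in \cite{CLZ}, and establish a Berry-Esseen bound for $W + U$.

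We use the same linearization, but leave $R$ inside the event. Lemma \ref{lem:stein} shows that $F = W + U + R$ is close to normal if two random variables $\Gamma_{\pm}(F,F)$ are close in $L^1$ to the same constant. We verify this in two parts:
\begin{itemize}
\item[(A)] the terms that involve $R$, or involve $U$ twice, are small in $L^1$,
\item[(B)] the other terms have small variance.
\end{itemize}

We now define the objects involved. Realize $\varepsilon$ and $\varepsilon'$ as the coordinates of a product space. For a random variable $H$ on this space, let $H^{(j)}$ be the result of interchanging $\varepsilon_j$ and $\varepsilon_j'$. For $H = X_k$ this agrees with Section \ref{sec:main}. With $\mathcal{H}_j = \sigma(\varepsilon_i, \varepsilon_i', \, i \leq j)$, put
\begin{align*}
D_jH = H - H^{(j)}, \qquad A_jH = \E[D_jH \,|\, \mathcal{H}_j].
\end{align*}
The interchanges are commuting, measure preserving involutions. Hence $\|D_jH\|_q \leq 2\|H\|_q$ for $q \geq 1$, and
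\begin{align}\label{eq:rules}
D_iD_j = D_jD_i, \quad D_jD_j = 2D_j, \quad D_j(GH) = (D_jG)H + G^{(j)}D_jH.
\end{align}
Every interchange maps $\mathcal{H}_j$ onto itself and therefore commutes with $\E[\,\cdot\,|\,\mathcal{H}_j]$. By Jensen's inequality,
\begin{align}\label{eq:jensen}
\|A_jH\|_q \leq \|D_jH\|_q, \qquad \|D_iA_jH\|_q \leq \|D_iD_jH\|_q.
\end{align}

Sums over $i$ and $j$ always run over $\Z$. Let $\Dom$ be the space of square integrable functions $F$ of $\varepsilon$ alone such that $\sum_j \|D_jF\|_2^2 < \infty$. Put $\phi_+(t) = t \vee 0$ and $\phi_-(t) = t \wedge 0$, and define for $F, G \in \Dom$
\begin{align}\label{eq:Gamma}
\Gamma_{\pm}(F,G) = \sum_{j} \E\big[\phi_{\pm}(A_jF)\, D_jG \,\big|\, \varepsilon\big].
\end{align}
The series converges absolutely in $L^1$. Finally, second differences are measured by
\begin{align*}
d_{iq}(F) = \sum_j \|D_iD_jF\|_q, \qquad [F]_q = \sup_i d_{iq}(F) + \frac{1}{n}\sum_i d_{iq}(F).
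\end{align*}
The seminorm $[\,\cdot\,]_q$ increases with $q$ and vanishes on constants. Since $D_jD_j = 2D_j$, it controls first differences as well:
\begin{align}\label{eq:first}
\|D_jF\|_q \leq d_{jq}(F) \leq [F]_q, \qquad \sum_j \|D_jF\|_q^2 \leq \sum_j d_{jq}(F)^2 \leq n[F]_q^2.
\end{align}

\subsection{Kolmogorov distance}

We begin with three general lemmas. They are known in substance, and we prove them in the form that we need. The first is a covariance formula which contains the Efron-Stein inequality \cite{ES}, up to a factor of two. Chatterjee \cite{Ch08} introduced such formulas into Stein's method. For martingale versions like ours, see \cite{Do,Du,SZ25}.

\begin{lem}\label{lem:cov}
For $F, G \in \Dom$ and either sign, $\E \Gamma_{\pm}(F,G) = \Cov(F,G)$. In particular,
\begin{align}\label{eq:ES}
|\Cov(F,G)| \leq \sum_j \|D_jF\|_2\|D_jG\|_2.
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
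Let $\Pj = \E[\,\cdot\,|\,\mathcal{E}_j] - \E[\,\cdot\,|\,\mathcal{E}_{j-1}]$. Martingale convergence and the zero-one law give $\Cov(F,G) = \sum_j \E[\Pj F\, \Pj G]$. We have $A_jF = D_j\E[F|\mathcal{E}_j] = D_j\Pj F$. Given $\mathcal{E}_{j-1}$, the pair $(\Pj F, \Pj G)$ is centred, and the $j$th interchange produces an independent copy of it. Hence
\begin{align*}
\E[A_jF\, D_jG] = \E[A_jF\, A_jG] = 2\,\E[\Pj F\, \Pj G].
\end{align*}
The left side is the sum of the two numbers $\E[\phi_{\pm}(A_jF)D_jG]$. These are equal, because the $j$th interchange reverses the signs of $A_jF$ and $D_jG$, and $\phi_+(-t) = -\phi_-(t)$. Summing over $j$ proves the identity, and \eqref{eq:ES} follows from the Cauchy-Schwarz inequality and \eqref{eq:jensen}.
\end{proof}

The next lemma is a variant of the bound of Shao and Zhang \cite{SZ25}, and it rests on the monotonicity argument of \cite{SZ19}. An earlier Kolmogorov bound in this setting is due to Lachi\`eze-Rey and Peccati \cite{LRP}.

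\begin{lem}\label{lem:stein}
For $F \in \Dom$ and $s > 0$,
\begin{align*}
\sup_{z \in \R}\Big|\P(F \leq z) - \Phi\Big(\frac{z}{s}\Big)\Big| \leq \frac{|\E F|}{s} + \frac{2}{s^2}\max_{\pm}\big\|\Gamma_{\pm}(F,F) - s^2\big\|_1.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
By scaling we may take $s = 1$. Call the maximum $M$. Let $v$ be nondecreasing with $|v| \leq 1$, and let $u(t) = \int_0^t v$. Then $u(F) \in \Dom$, and monotonicity gives $D_ju(F) \leq v(F)D_jF$. Multiply this by $\phi_-(A_jF) \leq 0$ or by $\phi_+(A_jF) \geq 0$, take expectations and sum over $j$. By Lemma \ref{lem:cov},
\begin{align*}
\E\big[v(F)\Gamma_-(F,F)\big] \leq \Cov\big(F,u(F)\big) \leq \E\big[v(F)\Gamma_+(F,F)\big],
\end{align*}
and so
\begin{align}\label{eq:bracket}
\big|\E v(F) - \Cov\big(F,u(F)\big)\big| \leq M.
\end{align}
Let $f$ be the solution of Stein's equation at level $z$, see Lemma \ref{lem:solution}. It satisfies $|f| \leq 1$ and is a primitive of $v_1 - v_2$, where $v_1(t) = tf(t)$ and $v_2(t) = \Phi(z) - \ind_{\{t \leq z\}}$ are nondecreasing and bounded by one in absolute value. By the definition of $v_1$ and $v_2$,
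\begin{align*}
\P(F \leq z) - \Phi(z) = \E\big[v_1(F) - v_2(F)\big] - \Cov\big(F,f(F)\big) - \E F\, \E f(F).
\end{align*}
Applying \eqref{eq:bracket} to $v_1$ and to $v_2$ bounds the modulus of this by $2M + |\E F|$.
\end{proof}

The third lemma applies the Efron-Stein inequality to $\Gamma_{\pm}$, as is done for second order Poincar\'e inequalities \cite{Ch09,LPS}. We let the two arguments have different integrability, since $Q$ has only three moments.

\begin{lem}\label{lem:fluct}
Let $1/q + 1/r = 1/2$, and let $F, G \in \Dom$ with $[F]_q, [G]_r < \infty$. Then
\begin{align*}
\big\|\Gamma_{\pm}(F,G) - \Cov(F,G)\big\|_2 \leq 2\sqrt{n}\,[F]_q[G]_r.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:fluct}]
Put $\xi_j = \phi_{\pm}(A_jF)D_jG$ and $\bar{\xi}_j = \E[\xi_j \,|\, \varepsilon]$. By H\"older's inequality, $\|\bar{\xi}_j\|_2 \leq \|D_jF\|_q\|D_jG\|_r$, so \eqref{eq:first} shows that the series \eqref{eq:Gamma} converges in $L^2$. We claim that
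\begin{align*}
\|D_i\bar{\xi}_j\|_2 \leq \|D_iD_jF\|_q\|D_jG\|_r + \|D_jF\|_q\|D_iD_jG\|_r.
\end{align*}
For $i = j$ this follows from $\|D_j\bar{\xi}_j\|_2 \leq 2\|\bar{\xi}_j\|_2$ and $D_jD_j = 2D_j$. Let $i \neq j$. Since $\xi_j$ is a function of $(\varepsilon, \varepsilon_j')$, we obtain $\bar{\xi}_j$ by integrating out $\varepsilon_j'$, and this operation commutes with $D_i$. Thus $\|D_i\bar{\xi}_j\|_2 \leq \|D_i\xi_j\|_2$. As $\phi_{\pm}$ is $1$-Lipschitz and vanishes at zero, the product rule in \eqref{eq:rules} gives
\begin{align*}
|D_i\xi_j| \leq |D_iA_jF|\,|D_jG| + |(A_jF)^{(i)}|\,|D_iD_jG|,
\end{align*}
and the claim follows from H\"older's inequality and \eqref{eq:jensen}. Summing it over $j$, we get
\begin{align*}
\|D_i\Gamma_{\pm}(F,G)\|_2 \leq d_{iq}(F)[G]_r + [F]_q\, d_{ir}(G).
\end{align*}
By \eqref{eq:first}, the right side has $\ell^2$-norm at most $2\sqrt{n}\,[F]_q[G]_r$ as a sequence in $i$. Lemma \ref{lem:cov} now identifies the mean of $\Gamma_{\pm}(F,G)$, and \eqref{eq:ES} bounds its variance.
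\end{proof}

The dependence condition enters only through five estimates. They are
\begin{align}\label{eq:input:diff}
[W]_6 \lesssim \frac{1}{\sqrt{n}}, \qquad [Q]_3 \lesssim \frac{b}{n},
\end{align}
proved in Proposition \ref{prop:diff}, and
\begin{align}\label{eq:input:mom}
|\Var W - \sigma^2| \lesssim \frac{1}{n}, \qquad |\E Q - \sigma_b^2| \lesssim \frac{b}{n}, \qquad |\Cov(W,Q)| \lesssim \frac{1}{\sqrt{n}},
\end{align}
proved in Proposition \ref{prop:var}. The latter also gives the last sentence of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n$ exceeds a constant depending on $\Theta$ and $\sigma^2$. Put
\begin{align}\label{eq:delta}
\delta = \frac{b}{n} + \sum_j \|D_jQ\|_3^2.
\end{align}
By \eqref{eq:first} and \eqref{eq:input:diff}, we have $\delta \lesssim b^2/n$ and $\sum_j\|D_jW\|_6^2 \lesssim 1$. In particular $W, Q \in \Dom$. We shall prove that
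\begin{align}\label{eq:goal}
\big|\P(T_{nb} \leq x) - \Phi(\sigma_b x/\sigma)\big| \lesssim n^{-1/2} + \delta \log n.
\end{align}
It suffices to do so for $|x| \leq \sqrt{2\log n}$. Indeed, since $\sigma_b^2 \geq \sigma^2/2$, the normal tails beyond the endpoints are at most $1 - \Phi(\sqrt{\log n}) \leq n^{-1/2}$, and monotonicity in $x$ extends \eqref{eq:goal} to the whole line. Fix such an $x$.

\smallskip
{\bf Linearization:} By \eqref{eq:ES} and \eqref{eq:input:mom},
\begin{align}\label{eq:mse}
\E(Q - \sigma_b^2)^2 \lesssim \delta.
\end{align}
Define $\psi$ and $\rho$ on $\R$ by
\begin{align*}
\psi(t) = \sqrt{t \vee (\sigma_b^2/2)} = \sigma_b + \frac{t - \sigma_b^2}{2\sigma_b} + \rho(t).
\end{align*}
Then $\psi$ is Lipschitz with constant at most $1/\sigma$. Moreover $\rho(\sigma_b^2) = 0$, and differentiation on either side of $\sigma_b^2/2$ shows that $|\rho'(t)| \leq |t - \sigma_b^2|/\sigma_b^3$. Set
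\begin{align*}
U = -\frac{x(Q - \sigma_b^2)}{2\sigma_b}, \qquad R = -x\rho(Q), \qquad F = W + U + R,
\end{align*}
so that $F = W - x(\psi(Q) - \sigma_b)$. All three variables lie in $\Dom$. The events $\{T_{nb} \leq x\}$ and $\{F \leq \sigma_b x\}$ coincide on $\{Q \geq \sigma_b^2/2\}$. Hence \eqref{eq:mse} and Chebyshev's inequality give
\begin{align}\label{eq:TF}
\big|\P(T_{nb} \leq x) - \P(F \leq \sigma_b x)\big| \lesssim \delta.
\end{align}
Since $|R| \lesssim |x|(Q - \sigma_b^2)^2$, we also get from \eqref{eq:input:mom} and \eqref{eq:mse} that
\begin{align}\label{eq:mean}
|\E F| \lesssim |x|\delta.
\end{align}

\smallskip
{\bf Part (A):} Fix a sign and drop it from $\Gamma_{\pm}$ and $\phi_{\pm}$. Let
\begin{align*}
\Lambda = \Gamma(W+U,W) + \Gamma(W,U).
\end{align*}
The $j$th term of $\Gamma(F,F) - \Lambda$ is the conditional expectation, given $\varepsilon$, of
\begin{align*}
&\big(\phi(A_jF) - \phi(A_jW + A_jU)\big)D_jW + \phi(A_jW)D_jR \\
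&\qquad + \big(\phi(A_jF) - \phi(A_jW)\big)D_j(U+R).
\end{align*}
In absolute value this is at most
\begin{align*}
|A_jR|\,|D_jW| + |A_jW|\,|D_jR| + |A_j(U+R)|\,|D_j(U+R)|.
\end{align*}
The properties of $\psi$ and $\rho$ imply
\begin{align*}
|D_j(U+R)| &\lesssim |x|\,|D_jQ|, \\
|D_jR| &\lesssim |x|\,|D_jQ|\big(|Q - \sigma_b^2| + |Q^{(j)} - \sigma_b^2|\big).
\end{align*}
By H\"older's inequality and \eqref{eq:mse}, the second bound yields $\|D_jR\|_{6/5} \lesssim |x|\sqrt{\delta}\,\|D_jQ\|_3$. Using H\"older's inequality again, then \eqref{eq:jensen}, and finally the Cauchy-Schwarz inequality for the sum over $j$, we obtain
\begin{align}\label{eq:A}
\|\Gamma(F,F) - \Lambda\|_1 &\leq \sum_j \Big(2\|D_jW\|_6\|D_jR\|_{6/5} + \|D_j(U+R)\|_2^2\Big) \nonumber \\
&\lesssim (|x| + x^2)\delta.
\end{align}

\smallskip
{\bf Part (B):} For either sign, the mean of $\Lambda$ is
\begin{align*}
s^2 := \Var W + 2\Cov(W,U) = \Var W - \frac{x}{\sigma_b}\Cov(W,Q).
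\end{align*}
By \eqref{eq:input:mom} we have $|s^2 - \sigma^2| \lesssim (1 + |x|)n^{-1/2}$. As $n$ is large, $s^2$ lies in $[\sigma^2/2, 2\sigma^2]$. Lemma \ref{lem:fluct}, with $(q,r) = (3,6)$ and $(6,3)$, together with \eqref{eq:input:diff} gives
\begin{align}\label{eq:B}
\|\Lambda - s^2\|_2 \leq 2\sqrt{n}\,[W]_6\big([W]_3 + 2[U]_3\big) \lesssim n^{-1/2} + |x|\delta.
\end{align}

\smallskip
{\bf Conclusion:} Insert \eqref{eq:mean}, \eqref{eq:A} and \eqref{eq:B} into Lemma \ref{lem:stein}. Since $|x| + x^2 \lesssim \log n$, this yields
\begin{align*}
\big|\P(F \leq \sigma_b x) - \Phi(\sigma_b x/s)\big| \lesssim n^{-1/2} + \delta\log n.
\end{align*}
The derivative of $t \mapsto \Phi(\sigma_b x/\sqrt{t})$ is $-y\Phi'(y)/(2t)$ with $y = \sigma_b x/\sqrt{t}$. On $[\sigma^2/2, 2\sigma^2]$ we have $|y| \geq |x|/2$, and thus $|y|\Phi'(y) \leq e^{-y^2/4} \leq e^{-x^2/16}$. Therefore
\begin{align*}
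\big|\Phi(\sigma_b x/s) - \Phi(\sigma_b x/\sigma)\big| \lesssim e^{-x^2/16}(1 + |x|)n^{-1/2} \lesssim n^{-1/2}.
\end{align*}
The last two displays and \eqref{eq:TF} prove \eqref{eq:goal}.
\end{proof}

\subsection{Differences of the sum and of the empirical long-run variance}\label{sec:diff}

Write $\theta_l = \theta_{l6}$, which vanishes for $l < 0$. Since $\theta_0 \leq 2\|X_0\|_6$,
\begin{align}\label{eq:theta}
\|D_jX_k\|_6 \leq \theta_{k-j}, \qquad \sum_{l \geq 0}(1 + l)\theta_l \leq 2\Theta.
\end{align}
As in \cite{CLZ,JW}, we absorb the sample mean into the matrix of the quadratic form. For $1 \leq k,l \leq n$, let $K_{kl} = \ind_{\{|k-l| \leq b\}}$. Let $\kappa_k$ be the average of the $k$th row of $K$, and $\bar{\kappa}$ the average of all its entries. These averages lie between $0$ and $1 \wedge (3b/n)$. Multiplying out \eqref{eq:estimator} gives
\begin{align*}
Q = \frac{1}{n}\sum_{k,l = 1}^n a_{kl}X_kX_l, \qquad a_{kl} = K_{kl} - \kappa_k - \kappa_l + \bar{\kappa}.
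\end{align*}
The matrix $(a_{kl})$ is symmetric, and
\begin{align}\label{eq:matrix}
|a_{kl}| \leq 2, \qquad |a_{kl} - K_{kl}| \leq \frac{6b}{n}, \qquad \sum_{l = 1}^n |a_{kl}| \leq 9b.
\end{align}

\begin{prop}\label{prop:diff}
Under Assumption \ref{ass:main}, the bounds \eqref{eq:input:diff} hold.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Let $\eta_l = \sum_{m \geq 0} \theta_l \wedge \theta_m$. Then $\eta_l \geq \theta_l$, and
\begin{align*}
\sum_{l \in \Z} \eta_l \leq \sum_{l,m \geq 0}\theta_{l \vee m} = \sum_{l \geq 0}(2l+1)\theta_l \lesssim 1.
\end{align*}
Hence $w_i = \sum_{k = 1}^n \eta_{k-i}$ satisfies $\sup_i w_i \lesssim 1$ and $\sum_i w_i \lesssim n$. Because $D_i$ and $D_j$ commute, \eqref{eq:theta} gives $\|D_iD_jX_k\|_6 \leq 2(\theta_{k-i} \wedge \theta_{k-j})$. Consequently
\begin{align*}
d_{i6}(X_k) \leq 2\eta_{k-i}, \qquad d_{i6}(W) \leq 2w_i/\sqrt{n},
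\end{align*}
which proves the first bound. Two applications of the product rule give
\begin{align*}
D_iD_j(X_kX_l) &= (D_iD_jX_k)X_l + (D_jX_k)^{(i)}D_iX_l \\
&\quad + (D_iX_k)^{(j)}D_jX_l + (X_k^{(j)})^{(i)}D_iD_jX_l.
\end{align*}
Bound the $L^3$-norm of each product by the $L^6$-norms of its factors, and sum over $j$. The result is $d_{i3}(X_kX_l) \lesssim \eta_{k-i} + \eta_{l-i}$. By \eqref{eq:matrix}, it follows that $d_{i3}(Q) \lesssim b\,w_i/n$, which proves the second bound.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:b}]
In view of \eqref{eq:goal}, we have to show that the quantity \eqref{eq:delta} satisfies $\delta \lesssim b/n$. Let $B_k = \sum_{l = 1}^n a_{kl}X_l$. It is the sum of the martingale differences $\Pj B_k = \E[D_jB_k \,|\, \mathcal{E}_j]$, so Lemma \ref{lem:burkholder}, \eqref{eq:theta} and \eqref{eq:matrix} give
\begin{align*}
\|B_k\|_6^2 \lesssim \sum_j\Big(\sum_{l = 1}^n |a_{kl}|\theta_{l-j}\Big)^2 \lesssim \sum_j\sum_{l = 1}^n |a_{kl}|\theta_{l-j} \lesssim b.
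\end{align*}
By the symmetry of $(a_{kl})$, we have $nD_jQ = \sum_{k = 1}^n (B_k + B_k^{(j)})D_jX_k$. Thus $\|D_jQ\|_3 \lesssim \sqrt{b}\,w_j/n$, and the claim follows from $\sum_j w_j^2 \lesssim n$.
\end{proof}

\subsection{Variance and third moments}\label{sec:var}

It remains to check \eqref{eq:input:mom}. This is a routine use of the covariance inequality \eqref{eq:ES}.

\begin{prop}\label{prop:var}
Under Assumption \ref{ass:main}, the bounds \eqref{eq:input:mom} hold, and $|\sigma^2 - \sigma_b^2| \leq 8\Theta^2/b$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:var}]
For $h \geq 0$ put $c_h = \sum_{l \geq 0}\theta_l\theta_{l+h}$. By \eqref{eq:theta} we have $\sum_{h \geq 0}(1+h)c_h \leq 4\Theta^2$, and \eqref{eq:ES} gives $|\gamma(h)| \leq c_{|h|}$. Hence
\begin{align*}
\sum_{h \in \Z}(1 + |h|)|\gamma(h)| \leq 8\Theta^2.
\end{align*}
This implies the bound for $\sigma^2 - \sigma_b^2$. Together with \eqref{eq:matrix}, it also implies the first two bounds in \eqref{eq:input:mom}, because
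\begin{align*}
\Var W &= \sum_{|h| < n}\Big(1 - \frac{|h|}{n}\Big)\gamma(h), \\
\E Q &= \sum_{|h| \leq b}\Big(1 - \frac{|h|}{n}\Big)\gamma(h) + \frac{1}{n}\sum_{k,l = 1}^n (a_{kl} - K_{kl})\gamma(k-l).
\end{align*}

For the third bound, let $k \leq l \leq m$, with gaps $g = l-k$ and $h = m-l$. Since the variables are centred,
\begin{align*}
\E X_kX_lX_m = \Cov(X_k, X_lX_m) = \Cov(X_kX_l, X_m).
\end{align*}
The product rule gives $\|D_j(X_kX_l)\|_2 \lesssim \theta_{k-j} + \theta_{l-j}$, and likewise for $X_lX_m$. By \eqref{eq:ES}, the first covariance is therefore $\lesssim c_g + c_{g+h}$ in absolute value, and the second is $\lesssim c_{g+h} + c_h$. Thus $|\E X_kX_lX_m| \lesssim c_{g+h} + c_{g \vee h}$. The sum of the right side over $g, h \geq 0$ equals $\sum_{t \geq 0}(3t+2)c_t \lesssim 1$. Using $|a_{kl}| \leq 2$, we conclude that
\[
|\Cov(W,Q)| \leq \frac{2}{n^{3/2}}\sum_{k,l,m = 1}^n |\E X_kX_lX_m| \lesssim \frac{1}{\sqrt{n}}. \qedhere
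\]
\end{proof}

\appendix

\section{}

We state here the two classical results quoted above. The first is contained in \cite[Lemmas 2.2 and 2.3]{CGS}.

\begin{lem}\label{lem:solution}
For $z \in \R$, the function
\begin{align*}
f(t) = e^{t^2/2}\int_{-\infty}^t \big(\ind_{\{y \leq z\}} - \Phi(z)\big)e^{-y^2/2}\,dy
\end{align*}
is Lipschitz and satisfies $f'(t) = tf(t) + \ind_{\{t \leq z\}} - \Phi(z)$ for $t \neq z$. Moreover $0 < f \leq \sqrt{2\pi}/4$, the function $t \mapsto tf(t)$ is increasing, and $|tf(t)| \leq 1$.
\end{lem}

The second is Burkholder's square function inequality \cite{Bu}, combined with the triangle inequality in $L^3$. It is needed only for Remark \ref{rem:b}.

\begin{lem}\label{lem:burkholder}
There is an absolute constant $C$ such that every martingale difference sequence $(M_j)$ with $\sum_j\|M_j\|_6^2 < \infty$ satisfies $\|\sum_j M_j\|_6^2 \leq C\sum_j\|M_j\|_6^2$.
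\end{lem}

\end{document}
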